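\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\vtk{V^{\otimes k}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\F{\mathbb F}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\sV{\mathscr V}
\def\R{\mathsf R}
\def\one{{\bf 1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Twisted modules for arbitrary permutation monodromy]{Twisted modules for tensor product vertex superalgebras and arbitrary permutation monodromy}
\author{Claude}
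\date{Autonomous unpublished manuscript}


\begin{abstract}
For a vertex operator superalgebra $V$ and any $g\in\Aut(V)\wr S_k$, of any order and not necessarily semisimple, we identify the weak $g$-twisted $\vtk$-modules with the weak modules for $V^{\otimes\ell}$ twisted by an explicit factorwise automorphism, where $\ell$ is the number of cycles of $g$. We deduce this from a theorem on norms of vertex superalgebras which needs no conformal structure, holds in every characteristic, and allows wild ramification. We show that the correspondence preserves conformal blocks in every genus, for modules which need not be tensor products. We also give a counterexample to the usual form of the classification for graded vertex algebras with no conformal structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vertex superalgebra and $k$ a positive integer. The wreath product $\Aut(V)\wr S_k$ acts on $\vtk$, the symmetric group permuting the factors with signs. The twisted modules for these automorphisms are the twisted sectors of permutation orbifold theory, and the basic problem is to describe them in terms of $V$.

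For $V$ a vertex operator algebra and $g$ a $k$-cycle, Barron, Dong and Mason \cite{BDM} proved that the categories of weak $g$-twisted $\vtk$-modules and of weak $V$-modules are isomorphic. They also allowed a diagonal automorphism of finite order, and found the simple twisted modules for any permutation when $V$ is rational. Barron \cite{Bar} extended the theorem on cycles to vertex operator superalgebras for $k$ odd. For $k$ even, Barron and Vander Werf \cite{BV} proved that parity-twisted $V$-modules take the place of $V$-modules, as they had conjectured; they left open the passage from cycles to general permutations. Lam and Yu \cite[Section 3.1]{LY} give a version in which the cycle is composed with the parity map of one factor. These results assume a conformal vector, complex scalars and an automorphism of finite order.

Twisted vertex operators go back to \cite{LW} and \cite{FLM}. Logarithmic twisted modules, needed for automorphisms that are not semisimple, were introduced by Huang \cite{H3} and developed by Bakalov \cite{Bak}. The idea that a permutation orbifold on a curve is the original theory on a branched cover comes from physics; see \cite{KS}, \cite{Ban}. Fusion products of permutation-twisted modules were studied in \cite{DLXY}. Gui \cite{Gui} proved the correspondence of conformal blocks for vertex operator algebras, covers of $\mathbb P^1$, and direct sums of tensor products of modules. He posed the extensions to other modules and to higher genus as problems, expecting the second to be straightforward.

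The main result of this paper, Theorem \ref{norm-thm}, states that a vertex superalgebra on a finite separable cover of the punctured formal disc has the same modules as its \emph{norm}, a vertex superalgebra on the disc itself. It has no hypothesis on the algebra or the characteristic. We draw three consequences.

First, let $V$ be a vertex operator superalgebra and let $g\in\Aut(V)\wr S_k$ have cycles of lengths $k_1,\dots,k_\ell$, with cycle products $h_1,\dots,h_\ell\in\Aut(V)$. We prove (Theorem \ref{complex-thm}) that the category of weak $g$-twisted $\vtk$-modules is isomorphic to the category of weak $\tilde g$-twisted $V^{\otimes\ell}$-modules, where
\[
\tilde g=h_1\vartheta^{1-k_1}\otimes\cdots\otimes h_\ell\vartheta^{1-k_\ell},\qquad \vartheta=e^{2\pi\sqrt{-1}L(0)}.
\]
No rationality is assumed, and the modules may be logarithmic. The theorem holds for all quasi-conformal vertex superalgebras with complex weights, provided $g$ is locally finite. The theorems of \cite{Bar} and \cite{BV} are the case $\ell=1$, $h_1=1$.

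Second, we treat characteristic $p$, including permutations of order divisible by $p$ and noncyclic monodromy (Theorem \ref{wild-thm}). Here the usual definition of twisted module by eigenspaces is unavailable, and we use a Galois extension of the Laurent series field instead. The choice between untwisted and parity-twisted modules is then made by the parity of the different exponent, which need not be that of $k-1$.

Third, the correspondence preserves conformal blocks for every finite separable cover of a curve of any genus and for all modules (Theorem \ref{blocks-thm}). This gives both of the extensions asked for in \cite{Gui}, for algebraic conformal blocks, and includes superalgebras. We do not treat sewing.

Several of our tools are borrowed. Mapping $\vtk$ to one of Li's local systems \cite{Li1} is the strategy of \cite{BDM}. The operator $\Delta$ comes from Huang's change of variables formula \cite{H1}. The form of the product of fields is that of \cite{BM} and \cite{Li2}. The view of twisted modules as modules for a twisted form follows Frenkel and Szczesny \cite{FS}, and descent for vertex algebras over differential rings is developed in \cite{MGP}. Our norm imitates the norm of ordinary algebras \cite{Ri}, \cite{Fe}.

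Section \ref{defs} contains the definitions, and Section \ref{delta} introduces $\Delta$. In Section \ref{setting} we define the norm. In Section \ref{construction} we construct a functor $T$ to modules for the norm. In Section \ref{classification} we construct its inverse $U$ and prove the classification theorems. Section \ref{blocks} concerns conformal blocks, and Section \ref{counter} gives the counterexample.

\section{Vertex superalgebras over differential rings and their twisted modules}\label{defs}

We first set up formal calculus in arbitrary characteristic, then recall local systems and define twisted modules.

\subsection{Formal calculus}

Fix an algebraically closed field $\F$ of characteristic $p\ge0$. Unadorned tensor products are over $\F$. Vector spaces are $\Z_2$-graded, brackets are supercommutators, and $\pm$ denotes the Koszul sign. We write $M((t_1,\dots,t_n))=M[[t_1,\dots,t_n]][t_1^{-1},\dots,t_n^{-1}]$, so that
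\[
M((t_1))((t_2))\cap M((t_2))((t_1))=M((t_1,t_2)).
\]

A \emph{Taylor map} on a commutative $\F$-algebra $R$ is an algebra homomorphism $R\to R[[z]]$, written $f\mapsto f(x+z)$, with constant term $f$, such that applying it with $z_1$ and then coefficientwise with $z_2$ gives $f(x+(z_1+z_2))$. For $p=0$ it is $e^{z\partial}$ for a derivation $\partial$.

A \emph{coordinate} on $L=\F((t))$ is an element $x$ with $x'=dx/dt\neq0$. There is a unique $\rho(z)\in zL[[z]]$ such that $x(t+\rho(z))=x+z$, where we expand in nonnegative powers of $\rho(z)$. Then $f(x+z)=f(t+\rho(z))$ is a Taylor map, and
\begin{equation}\label{rho}
\rho(z)=t(x+z)-t,\qquad \rho'(0)=1/x'.
\end{equation}
For $F\in M((t_1,t_2))$ we put $F(x+z,x)=F(t+\rho(z),t)\in M((t))[[z]]$.

Let $K=\F((x))$. A finite separable extension $L$ of $K$ has the form $\F((t))$, with $x$ a coordinate, and $M((t))=L\otimes_KM((x))$. By Hensel's lemma the Taylor map of $L$ is the only one extending that of $K$, so it commutes with $K$-embeddings. We will use the classical formula \cite[Chapter II]{Se}
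\begin{equation}\label{restrace}
\Res_x\Tr_{L/K}f=\Res_t\,x'f\qquad(f\in L),
\end{equation}
which extends to $f\in M((t))$ by applying linear functionals on $M$.

A \emph{monodromy pair} $(\Omega,\Gamma)$ is one of the following.
\begin{enumerate}
\item[(a)] $\Omega$ is a finite Galois extension of $K$ with group $\Gamma$.
\item[(b)] $\F=\C$ and $\Omega=\bigoplus_{\lambda\in\C/\Z}x^\lambda K[\log x]$, with Taylor map $e^{z\,d/dx}$. The group $\Gamma\cong\Z$ is generated by the monodromy $\mu:\log x\mapsto\log x+2\pi\sqrt{-1}$, $x^\lambda\mapsto e^{2\pi\sqrt{-1}\lambda}x^\lambda$.
\end{enumerate}
In both cases $\Omega^\Gamma=K$, and for each locally finite representation $W$ of $\Gamma$,
\begin{equation}\label{descent}
\Omega\otimes_K(\Omega\otimes W)^\Gamma=\Omega\otimes W.
\end{equation}
In case (a) this is Galois descent. In case (b), write $\mu|_W=e^{-2\pi\sqrt{-1}D}$ with $D$ locally finite; then $x^D$ is an automorphism of $\Omega\otimes W$ conjugating $\mu\otimes1$ to $\mu\otimes\mu$.

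If $\Gamma'\subset\Gamma$ has finite index, then $L=\Omega^{\Gamma'}$ is finite separable over $K$, its $K$-embeddings in $\Omega$ correspond to $\Gamma/\Gamma'$, and $(\Omega,\Gamma')$ is a monodromy pair over $L$. In case (b) we take $t=x^{1/n}$ and $\log t=\frac1n\log x$, where $n$ is the index.

\subsection{Vertex superalgebras over a ring, and local systems}

Vertex superalgebras over $\F$ are defined by the truncation, vacuum and creation axioms and the Jacobi identity, as in \cite{Bar}. We write $Y(a,z)=\sum a_nz^{-n-1}$. If $R$ has a Taylor map, a \emph{vertex $R$-superalgebra} is a vertex superalgebra which is an $R$-module and satisfies
\begin{equation}\label{sesqui}
Y(fa,z)(f_1b)=f(x+z)f_1\,Y(a,z)b\qquad(f,f_1\in R).
\end{equation}
This formula defines a vertex $R$-superalgebra structure on $R\otimes V$ for any $V$. It also defines base change along ring maps commuting with Taylor maps.

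We say that $a$ and $b$ \emph{commute} if $Y(a,z)b$ has no pole. Tensor products over $R$ are defined by the usual formula and have the usual universal property: homomorphisms out of $\bigotimes_e\cV_e$ correspond to families of homomorphisms out of the $\cV_e$ with pairwise commuting images. For two factors the induced map is $a\otimes b\mapsto a_{-1}b$, which is $R$-balanced by (\ref{sesqui}).

For $L=\F((t))$, let $\cE_L(M)=\Hom(M,M((t)))$. Fields $\alpha,\beta\in\cE_K(M)$ are \emph{local} if $(x_1-x_2)^N[\alpha(x_1),\beta(x_2)]=0$ for some $N$. Then for $w\in M$ the series $F=(x_1-x_2)^N\alpha(x_1)\beta(x_2)w$ lies in $M((x_1,x_2))$, and we define
\begin{equation}\label{product}
(Y(\alpha,z)\beta)w=z^{-N}F(x+z,x).
\end{equation}
A \emph{local system} on $M$ is a graded $K$-subspace $\cA\subset\cE_K(M)$ of pairwise local fields which contains the identity and is closed under these products. The next lemma is due to Li \cite{Li1} for $p=0$. We include a proof, similar to the one in \cite{Bak}, which works for all $p$.

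\begin{lem}\label{local}
Every set of pairwise local homogeneous fields lies in a local system. A local system is a vertex $K$-superalgebra, and its elements satisfy
\begin{equation}\label{comm}
[\Res_x\alpha,\Res_x\beta]=\Res_x\alpha_0\beta.
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha,\beta,\xi$ be pairwise local with a common $N$. The series
\[
F=\prod_{i<j}(x_i-x_j)^N\,\alpha(x_1)\beta(x_2)\xi(x_3)w
\]
changes only by a sign when the fields are reordered, so it lies in $M((x_1,x_2,x_3))$. By (\ref{product}),
\begin{equation}\label{three}
z^N(x_2+z-x_3)^N(x_2-x_3)^N(Y(\alpha,z)\beta)(x_2)\,\xi(x_3)w=F(x_2+z,x_2,x_3),
\end{equation}
and the same holds with $\pm\xi(x_3)$ moved to the left. So the power series $z^N[(Y(\alpha,z)\beta)(x_2),\xi(x_3)]$ is killed by $(x_2+z-x_3)^N(x_2-x_3)^N$. By induction on $j$, its coefficient of $z^j$ is killed by $(x_2-x_3)^{2N(j+1)}$. Locality is also preserved by multiplication by $K$. Hence a maximal set of pairwise local homogeneous fields spans a local system.

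Now work modulo a fixed power of $z=z_0$, multiply (\ref{three}) by a large power of $x_2-x_3$, and set $x_2=x+z_2$, $x_3=x$. Do the same with the analogous identities for the other pairs. We find that
\[
(Y(Y(\alpha,z_0)\beta,z_2)\xi)w,\quad (Y(\alpha,z_1)Y(\beta,z_2)\xi)w,\quad\pm(Y(\beta,z_2)Y(\alpha,z_1)\xi)w
\]
are the three expansions of $F(x+z_1,x+z_2,x)/(z_0z_1z_2)^N$, where $z_0=z_1-z_2$. The three-term $\delta$-function identity, which holds over $\Z$, gives the Jacobi identity. The other axioms and (\ref{sesqui}) are immediate from (\ref{product}).

Finally, with $F$ as in (\ref{product}), the series $\alpha(x_1)\beta(x_2)w$ and $\pm\beta(x_2)\alpha(x_1)w$ are the two expansions of $F/(x_1-x_2)^N$. The $x_1$-residue of their difference is $\Res_zz^{-N}F(x_2+z,x_2)$, which gives (\ref{comm}).
\end{proof}

\begin{lem}\label{kernel}
Let $\cA$ be a local system, let $L=\F((t))$ be finite separable over $K$, and let $\alpha,\beta\in L\otimes_K\cA\subset\cE_L(M)$. Suppose that $h\in\F((t_1,t_2))$ and that $F=h\,\alpha(t_1)\beta(t_2)w$ lies in $M((t_1,t_2))$. Then
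\[
F(x+z,x)=h(x+z,x)\,(Y(\alpha,z)\beta)w.
\]
\end{lem}

\begin{proof}
For $h_0=(x(t_1)-x(t_2))^N$ with $N$ large, this follows from (\ref{sesqui}) and (\ref{product}). Let $F_0$ be the corresponding series. In general $h_0F=hF_0$; evaluate both sides at $(x+z,x)$ and cancel $z^N$.
\end{proof}

\subsection{The notions of module and twisted module}

Let $L=\F((t))$ have a coordinate $x$, and let $\cV$ be a vertex $L$-superalgebra. A \emph{$\cV$-module} is a space $M$ with an even $L$-linear map $Y_M:\cV\to\cE_L(M)$ such that $Y_M(\one)=\mathrm{id}$ and, for $a,b\in\cV$ and all sufficiently large $N$,
\begin{gather}
(t_1-t_2)^N[Y_M(a,t_1),Y_M(b,t_2)]=0,\label{L}\\
\bigl((t_1-t_2)^NY_M(a,t_1)Y_M(b,t_2)w\bigr)(x+z,x)=\rho(z)^NY_M(Y(a,z)b,t)w\label{A}
\end{gather}
for all $w\in M$. For $L=K$, this is the same as a homomorphism from $\cV$ to a local system on $M$. For a finite product $\cV=\prod\cV_i$ over $\prod L_i$, a $\cV$-module is a space with a $\cV_i$-module structure $Y_i$ for each $i$, such that the fields of $Y_i$ and $Y_j$ supercommute for $i\neq j$. Morphisms are even linear maps intertwining the fields.

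Let $(\Omega,\Gamma)$ be a monodromy pair, and let $\Gamma$ act locally finitely on a vertex superalgebra $V$. An \emph{$(\Omega,\Gamma)$-twisted $V$-module} is a space $M$ with a $\Gamma$-equivariant map $V\to\Omega\otimes_K\cE_K(M)$ which is a homomorphism of vertex superalgebras into $\Omega\otimes_K\cA$ for some local system $\cA$.

In case (b), if $\mu$ acts as $g^{-1}$, we call this a \emph{weak $g$-twisted $V$-module}. Expanding in a basis of monomials $x^\lambda(\log x)^j$ shows that the axioms are equivariance, locality and the product formula (\ref{product}). This is the definition in \cite[Section 4]{Bak}, with $\varphi=g^{-1}$. For $g$ of finite order it is the usual definition, used in \cite{Bar}: given locality, the three-term $\delta$-function identity turns the twisted Jacobi identity into the product formula \cite{BM}. The same applies in case (a) to $\Omega=\F((x^{1/n}))$ with $n$ invertible in $\F$.

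\begin{lem}\label{dictionary}
The $(\Omega,\Gamma)$-twisted $V$-modules are the modules for the vertex $K$-superalgebra $(\Omega\otimes V)^\Gamma$.
\end{lem}

\begin{proof}
Extend $V\to\Omega\otimes_K\cA$ linearly over $\Omega$ and take invariants. By (\ref{descent}), base change to $\Omega$ is the inverse operation.
\end{proof}

In particular, in case (a) the category is unchanged when $\Omega$ is enlarged.

\section{The operator $\Delta$}\label{delta}

In this section we extend the operator $\Delta_k(x)$ of \cite{BDM} and \cite{Bar} to an arbitrary change of coordinate. Let $\Lambda=\C$ in case (b). In case (a), let $\Lambda=\frac12\Z$ if $p\neq2$ and $\Lambda=\Z$ if $p=2$.

For a commutative $\F$-algebra $B$, let $G(B)$ consist of the series $\rho\in zB[[z]]$, each equipped with a homomorphism $\chi:\Lambda\to B^\times$ such that $\chi(1)=\rho'(0)$. It is a group under composition of series and multiplication of the $\chi$'s. For $\rho\in G(B)$, define $\rho_z\in G(B[[z]])$ by
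\[
\rho_z(y)=\rho(z+y)-\rho(z),\qquad\chi_z(n)=\chi(n)\bigl(\rho'(z)/\rho'(0)\bigr)^n.
\]

A $\Lambda$-graded vertex superalgebra $V=\bigoplus V_n$ is \emph{quasi-conformal} if it is equipped with even $B$-linear representations $\R$ of $G(B)$ on $B\otimes V$, natural in $B$ and fixing $\one$, such that a linear $\rho$ acts on $V_n$ by $\chi(n)$ and
\begin{equation}\label{huang}
\R(\rho)Y(u,z)\R(\rho)^{-1}=Y(\R(\rho_z)u,\rho(z)).
\end{equation}
Its automorphisms are required to preserve the grading and commute with $\R$. Structures of this kind in characteristic $p$ are studied in \cite{Gr}. Over $\C$ we have Huang's formula \cite{H1}, \cite[Chapter 6]{FBZ}, whose proof we recall in the generality needed.

\begin{lem}
Let $\F=\C$. Suppose that $V$ has even operators $L(m)$, $m\ge-1$, killing $\one$ and satisfying the Virasoro relations and
\[
[L(m),Y(u,z)]=\sum_{j\ge-1}\binom{m+1}{j+1}z^{m-j}Y(L(j)u,z).
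\]
Suppose that $L(-1)$ is the translation operator, that $L(0)$ is semisimple with eigenvalues in $\Lambda$, and that each vector is killed by all monomials of large total degree in the $L(m)$, $m>0$. Then $V$ is quasi-conformal. In particular, every vertex operator superalgebra is quasi-conformal.
\end{lem}

\begin{proof}
Write $\rho=\chi(1)\exp(\sum_{j>0}b_jz^{j+1}\partial_z)z$ and put $\R(\rho)=\chi(L(0))\exp(\sum b_jL(j))$. This is a representation by the Campbell--Baker--Hausdorff formula. Let
\[
\Phi_\rho(u,z)=\R(\rho)^{-1}Y(\R(\rho_z)u,\rho(z))\R(\rho).
\]
Since $(\sigma\circ\rho)_z=\sigma_{\rho(z)}\circ\rho_z$, the equality $\Phi_\sigma=Y$ implies $\Phi_{\sigma\circ\rho}=\Phi_\rho$. That equality holds for linear $\sigma$ by the grading. By the commutator formula it holds for $\sigma=z+\epsilon b(z)$, where $\epsilon^2=0$ and $b\in z^2B[[z]]$. So for $\rho=\exp(s\,b(z)\partial_z)z$, the coefficients of $\Phi_\rho$ are polynomials in $s$ with zero derivative. Thus $\Phi_\rho=Y$ for these $\rho$, and hence for all $\rho$.
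\end{proof}

Let $V$ be quasi-conformal, let $\Gamma'\subset\Gamma$ have finite index and act locally finitely on $V$, and let $L=\Omega^{\Gamma'}=\F((t))$. We make the series (\ref{rho}) an element of $G(\Omega)$ as follows. In case (b), with $t=x^{1/k}$, put $\chi(n)=k^{-n}x^{(1/k-1)n}$. In case (a) with $p\ne2$, choose a square root $\chi(\frac12)$ of $1/x'$, enlarging $\Omega$ if necessary. Define the invertible $\Omega$-linear operator
\[
\Delta=\R(\rho):\Omega\otimes V\longrightarrow\Omega\otimes V.
\]
In case (b) we write $\Delta_k(x)$. For a vertex operator superalgebra it is the operator of that name in \cite{Bar}:
\begin{equation}\label{Deltak}
\Delta_k(x)=\exp\Bigl(\sum_{j>0}a_jx^{-j/k}L(j)\Bigr)k^{-L(0)}x^{(1/k-1)L(0)},
\end{equation}
where $\exp(\sum a_jz^{j+1}\partial_z)z=(1+kz)^{1/k}-1$. In particular $a_2=(k^2-1)/12$.

For $\gamma\in\Gamma'$, let $\vartheta_\gamma$ act on $V_n$ by the scalar $\gamma(\chi(n))/\chi(n)\in\F^\times$. These scalars form a character of $\Lambda/\Z$, so $\vartheta_\gamma$ is an automorphism of $V$. Let $\widetilde V$ denote $V$ with $\gamma$ acting as $\vartheta_\gamma^{-1}\gamma$.

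\begin{prop}\label{change}
Regard $\cV=(\Omega\otimes V)^{\Gamma'}$ as a vertex $L$-superalgebra for the coordinate $x$. Then $Y_M\mapsto Y_M\circ\Delta$ is an isomorphism from the category of $(\Omega,\Gamma')$-twisted $\widetilde V$-modules, in the variable $t$, to the category of $\cV$-modules.
\end{prop}

\begin{proof}
Let $Y^x$ and $Y^t$ be the products on $\Omega\otimes V$ given by (\ref{sesqui}) for the two coordinates. Applying the Taylor map of $x$ to the coefficients of $\rho$ and to $\chi$ gives $\rho_z$ and $\chi_z$. By naturality, $\R(\rho_z)u=(\Delta u)(x+z)$. Since $f(x+z)=f(t+\rho(z))$, equation (\ref{huang}) gives
\begin{equation}\label{intertwine}
\Delta\,Y^x(a,z)b=Y^t(\Delta a,\rho(z))\,\Delta b\qquad(a,b\in\Omega\otimes V).
\end{equation}

An element $\gamma\in\Gamma'$ fixes the series $\rho$ and multiplies $\chi$ by the character defining $\vartheta_\gamma$. Hence $\gamma\Delta\gamma^{-1}=\vartheta_\gamma\Delta$, and $\Delta$ maps $\cV$ onto $(\Omega\otimes\widetilde V)^{\Gamma'}$. Axiom (\ref{L}) does not involve the coordinate. By (\ref{intertwine}), the invertible substitution of $\rho(z)$ for $z$ turns (\ref{A}) for $Y_M$ and $t$ into (\ref{A}) for $Y_M\circ\Delta$ and $x$. Now apply Lemma \ref{dictionary} over $L$.
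\end{proof}

\section{The setting of twisted $\vtk$-modules and the norm $\Nm\cV$}\label{setting}

Let $L=L_1\times\cdots\times L_\ell$, where each $L_i$ is finite separable over $K$. Let $\cV=\prod\cV_i$, where $\cV_i$ is a vertex $L_i$-superalgebra for the coordinate $x$. Choose a finite Galois extension $\Omega/K$, with group $\Gamma$, in which all the $L_i$ embed. Let $E_i$ be the set of $K$-embeddings $L_i\to\Omega$, and let $E$ be the disjoint union of the $E_i$. For $e\in E_i$, put $\cV_e=\Omega\otimes_{e,L_i}\cV_i$.

An element $\gamma\in\Gamma$ maps $\cV_e$ to $\cV_{\gamma e}$ by $f\otimes a\mapsto\gamma f\otimes a$. It therefore acts semilinearly, with Koszul signs, on the tensor product of the $\cV_e$ over $\Omega$. Define the vertex $K$-superalgebra
\[
\Nm\cV=\Bigl(\bigotimes_{e\in E}\cV_e\Bigr)^\Gamma .
\]
By Galois descent, $\Omega\otimes_K\Nm\cV=\bigotimes_e\cV_e$. This equality persists after base change to a larger monodromy pair of either type, so any such pair may be used to compute $\Nm\cV$.

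For $a\in\cV_i$ and $e\in E_i$, let $a^e$ have $1\otimes a$ in the factor $e$ and $\one$ in the others. Put $\tr a=\sum_{e\in E_i}a^e\in\Nm\cV$.

\begin{lem}\label{generate}
The elements $\tr a$ generate $\Nm\cV$ as a vertex $K$-superalgebra.
\end{lem}

\begin{proof}
Since $\Omega\otimes_K\cV_i=\bigoplus_{e\in E_i}\cV_e$, the $\Omega$-span of these elements contains all the $a^e$, which generate $\bigotimes\cV_e$. So the subalgebra they generate has the same base change to $\Omega$ as $\Nm\cV$.
\end{proof}

\begin{lem}\label{universal}
Let $\cA$ be a vertex $K$-superalgebra. Homomorphisms $\Psi:\Nm\cV\to\cA$ correspond bijectively to families of $L_i$-linear homomorphisms $\psi_i:\cV_i\to L_i\otimes_K\cA$ such that
\begin{equation}\label{conjugates}
e\psi_i(a)\ \text{and}\ e'\psi_j(b)\ \text{commute in }\Omega\otimes_K\cA\ \text{whenever }e\neq e'.
\end{equation}
Here $e\in E_i$ and $e'\in E_j$ act on the first tensor factor. The bijection is given by $(1\otimes\Psi)(a^e)=e\psi_i(a)$. In particular, $\Psi(\tr a)=\Tr_{L_i/K}\psi_i(a)$.
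\end{lem}

\begin{proof}
By descent, $\Psi$ amounts to an equivariant $\Omega$-linear homomorphism $\bigotimes\cV_e\to\Omega\otimes_K\cA$. By the universal property of the tensor product, this amounts to a family of $e$-semilinear homomorphisms $\psi_e:\cV_i\to\Omega\otimes_K\cA$ with pairwise commuting images and with $\psi_{\gamma e}=\gamma\psi_e$. The stabilizer of $e$ fixes the image of $\psi_e$, so this image lies in $e(L_i)\otimes_K\cA$. As $\Gamma$ is transitive on $E_i$, the last condition says exactly that $\psi_e=e\psi_i$ for a single $\psi_i$.
\end{proof}

Now let $V\ne0$ be a vertex superalgebra. Write $v^j\in\vtk$ for the vector with $v$ in the $j$-th factor and $\one$ in the others. Let $(\Omega,\Gamma)$ be any monodromy pair, and let $\Gamma$ act locally finitely on $\vtk$ through $\Aut(V)\wr S_k$. Choose representatives $j_1,\dots,j_\ell$ of the orbits on $\{1,\dots,k\}$. The stabilizer $\Gamma_i$ of $j_i$ acts on $V$ by $(\gamma v)^{j_i}=\gamma(v^{j_i})$. Put
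\begin{equation}\label{Vi}
L_i=\Omega^{\Gamma_i}=\F((t_i)),\qquad\cV_i=(\Omega\otimes V)^{\Gamma_i}.
\end{equation}

\begin{lem}\label{wreath}
With this notation, $(\Omega\otimes\vtk)^\Gamma\cong\Nm(\prod\cV_i)$.
\end{lem}

\begin{proof}
The embedding $e=\gamma|_{L_i}$ corresponds to the index $\gamma j_i$, and this identifies $E$ with $\{1,\dots,k\}$. By (\ref{descent}) over $L_i$, the map $f\otimes a\mapsto f\,\gamma(a^{j_i})$ is an isomorphism from $\cV_e$ onto the corresponding factor of $\Omega\otimes\vtk$. The product of these maps is an equivariant isomorphism $\bigotimes\cV_e\to\Omega\otimes\vtk$. Take invariants.
\end{proof}

\section{The construction of an $\Nm\cV$-module structure on a $\cV$-module}\label{construction}

Let $\cV=\prod\cV_i$ be arbitrary again, and let $\Omega=\F((s))$ be finite Galois as at the start of Section \ref{setting}. Let $(M,Y_1,\dots,Y_\ell)$ be a $\cV$-module. In the next two proofs $\alpha=Y_i(a)$ and $\beta=Y_j(b)$, and $t_1,t_2$ denote the variables of these two fields.

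\begin{lem}\label{components}
There is a local system $\cA$ on $M$ such that each $Y_i$ is a homomorphism $\cV_i\to L_i\otimes_K\cA$.
\end{lem}

\begin{proof}
Write $\alpha=\sum t_1^m\alpha^{(m)}$ and $\beta=\sum t_2^n\beta^{(n)}$, with $0\le m<[L_i:K]$, $0\le n<[L_j:K]$ and components in $\cE_K(M)$. Put $x_1=x(t_1)$ and $x_2=x(t_2)$. If $i=j$, then $t_1-t_2$ divides $x_1-x_2$; if $i\neq j$, the fields supercommute. So for some $N$ and all $w$,
\[
(x_1-x_2)^N\alpha(t_1)\beta(t_2)w=\pm(x_1-x_2)^N\beta(t_2)\alpha(t_1)w.
\]
This series lies in $M((t_1,t_2))$, so it equals $\sum t_1^mt_2^nF_{mn}$ with $F_{mn}\in M((x_1,x_2))$. Such a decomposition is unique in each of the two spaces of iterated Laurent series. Hence
\[
(x_1-x_2)^N\alpha^{(m)}(x_1)\beta^{(n)}(x_2)w=F_{mn}=\pm(x_1-x_2)^N\beta^{(n)}(x_2)\alpha^{(m)}(x_1)w.
\]
By Lemma \ref{local}, all the components lie in one local system $\cA$. Comparing (\ref{A}) with Lemma \ref{kernel} for $h=(t_1-t_2)^N$ shows that $Y_i$ is a homomorphism.
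\end{proof}

\begin{lem}\label{commute}
The homomorphisms $Y_i$ satisfy (\ref{conjugates}).
\end{lem}

\begin{proof}
An embedding acts on fields by substituting a power series in $s$ for the variable. Hence $h\,(e\alpha)(s_1)(e'\beta)(s_2)w\in M((s_1,s_2))$, where $h=1$ if $i\neq j$ and
\[
h=\bigl(e(t)(s_1)-e'(t)(s_2)\bigr)^N\qquad\text{if }i=j,\ L_i=\F((t)).
\]
In the second case $e(t)\neq e'(t)$, since $t$ generates $L_i$ over $K$. So in both cases $h(x+z,x)$ is a unit of $\Omega[[z]]$. By Lemma \ref{kernel} over $\Omega$, the series $Y(e\alpha,z)e'\beta$ has no pole.
\end{proof}

Lemmas \ref{generate}, \ref{universal}, \ref{components} and \ref{commute} now give the first half of the correspondence.

\begin{prop}\label{T}
There is a unique $\Nm\cV$-module structure $T(M)=(M,Y_M)$ such that
\begin{equation}\label{trace}
Y_M(\tr a)=\Tr_{L_i/K}Y_i(a)\qquad(a\in\cV_i).
\end{equation}
\end{prop}

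\section{Constructing a $\cV$-module structure on an $\Nm\cV$-module, and the classification}\label{classification}

Conversely, let $(M,Y_M)$ be an $\Nm\cV$-module, so that $Y_M$ is a homomorphism to a local system $\cA$. Lemma \ref{universal} gives homomorphisms $Y_i:\cV_i\to L_i\otimes_K\cA\subset\cE_{L_i}(M)$ satisfying (\ref{conjugates}) and (\ref{trace}).

\begin{lem}\label{U}
$U(M)=(M,Y_1,\dots,Y_\ell)$ is a $\cV$-module. Moreover, (\ref{L}) holds whenever $z^NY(a,z)b$ has no pole.
\end{lem}

\begin{proof}
For $\alpha\in L_i\otimes_K\cA$, put $\int\alpha=\Res_x\Tr\alpha$. By (\ref{restrace}), if $f=t^m/x'$ then $\int f\alpha$ is the mode $\alpha[m]=\Res_tt^m\alpha(t)$.

Let $\alpha=Y_i(a)$ and $\beta=Y_j(b)$. By (\ref{comm}) and (\ref{conjugates}),
\[
\Bigl[\int\alpha,\int\beta\Bigr]=\Res_x\sum_{e\in E_i,\,e'\in E_j}(e\alpha)_0(e'\beta)=\delta_{ij}\int\alpha_0\beta .
\]
Since the $Y_i$ are $L_i$-linear, we may multiply $\alpha$ and $\beta$ by scalars in this formula. For $i\neq j$ we conclude that all modes supercommute. For $i=j$, with $f=t^m/x'$ and $f_1=t^n/x'$, we get from (\ref{sesqui}) and (\ref{rho})
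\[
\sum_{r=0}^N(-1)^r\binom Nr\bigl[\alpha[m+N-r],\beta[n+r]\bigr]
=\int\Res_z\,\rho(z)^Nf(x+z)f_1\,Y(\alpha,z)\beta .
\]
The right side vanishes if $z^NY(a,z)b$ has no pole. This proves (\ref{L}). Then (\ref{A}) follows from Lemma \ref{kernel}, since $Y_i$ is a homomorphism.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{norm-thm}
In any characteristic, and for any $\cV=\prod\cV_i$ as in Section \ref{setting}, $T$ and $U$ are mutually inverse isomorphisms between the categories of $\cV$-modules and of $\Nm\cV$-modules. They are the identity on underlying spaces and maps. A homogeneous operator supercommutes with the fields of $M$ if and only if it supercommutes with those of $T(M)$.
\end{thm}

\begin{proof}
Both constructions satisfy (\ref{trace}). That equation determines $Y_M$ from the $Y_i$, by Lemma \ref{generate}. Applied to $fa$ for all $f\in L_i$, it determines the $Y_i$ from $Y_M$, because the trace form is nondegenerate. So $T$ and $U$ are inverse on objects.

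Similarly, a homogeneous linear map intertwines the $Y_i$, with the sign rule, if and only if it intertwines the fields $Y_M(\tr a)$. By (\ref{A}), the elements whose fields it intertwines form a subalgebra of $\Nm\cV$. Lemma \ref{generate} completes the proof.
\end{proof}

Combining this with Lemma \ref{dictionary}, Lemma \ref{wreath} and Proposition \ref{change}, we obtain the general classification.

\begin{thm}\label{general-thm}
Let $V$ be a vertex superalgebra and $(\Omega,\Gamma)$ a monodromy pair. Let $\Gamma$ act locally finitely on $\vtk$ through $\Aut(V)\wr S_k$, and use the notation (\ref{Vi}).

(1) The category of $(\Omega,\Gamma)$-twisted $\vtk$-modules is isomorphic to the category of $\prod\cV_i$-modules, by $Y_i(a)=Y_M(a^{j_i})$.

(2) Suppose that $V$ is quasi-conformal and that $\Aut(V)$ is taken to preserve this structure. Then the category is isomorphic to that of spaces with $\ell$ supercommuting structures, the $i$-th being an $(\Omega,\Gamma_i)$-twisted $\widetilde V$-module structure in the variable $t_i$.
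\end{thm}

\begin{rem}{\em
For a $k$-cycle and any complex vertex superalgebra, part (1) identifies the twisted $\vtk$-modules with the $\phi$-coordinated $V$-modules of Li \cite{Li2}, for $\phi(t,z)=(t^k+z)^{1/k}$. No parity twist occurs here. It enters only through $\Delta$, and so depends on the weights of $V$ and not on its $\Z_2$-grading.}
\end{rem}

\begin{thm}\label{complex-thm}
Let $V$ be a quasi-conformal vertex superalgebra over $\C$, and let $\vartheta$ act on $V_n$ by $e^{2\pi\sqrt{-1}n}$. Let $g\in\Aut(V)\wr S_k$ be locally finite on $\vtk$; this is automatic for a vertex operator superalgebra. Let its cycles have lengths $k_1,\dots,k_\ell$. Choose $j_i$ in the $i$-th cycle, define $h_i$ by $g^{k_i}v^{j_i}=(h_iv)^{j_i}$, and put $\tilde g=\bigotimes_ih_i\vartheta^{1-k_i}$. Then
\begin{equation}\label{formula}
Y_g(v^{j_i},x)=Y_{\tilde g}\bigl((\Delta_{k_i}(x)v)^i,x^{1/k_i}\bigr)
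\end{equation}
defines an isomorphism between the categories of weak $g$-twisted $\vtk$-modules and of weak $\tilde g$-twisted $V^{\otimes\ell}$-modules.
\end{thm}

\begin{proof}
Apply Theorem \ref{general-thm}(2) in case (b), with $\mu$ acting as $g^{-1}$. The group $\Gamma_i$ is generated by $\gamma=\mu^{k_i}$, which is the monodromy in $t_i=x^{1/k_i}$ and acts on $V$ as $h_i^{-1}$. Since $\chi(n)=k_i^{-n}t_i^{(1-k_i)n}$, we have $\vartheta_\gamma=\vartheta^{1-k_i}$. So $\gamma$ acts on $\widetilde V$ as $(h_i\vartheta^{1-k_i})^{-1}$, and the $i$-th structure is a weak $h_i\vartheta^{1-k_i}$-twisted $V$-module structure.

Now rename each $t_i$ as $x$. By Theorem \ref{general-thm}(1) applied to $\tilde g$, whose orbits are points, $\ell$ supercommuting such structures amount to one weak $\tilde g$-twisted $V^{\otimes\ell}$-module structure.
\end{proof}

Call a grading of a twisted module \emph{compatible} if, for homogeneous $u$, the coefficient of $x^n(\log x)^j$ in $x^{\wt u}Y_M(u,x)$ has degree $n$.

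\begin{cor}\label{graded}
In Theorem \ref{complex-thm}, let $V$ be a vertex operator superalgebra of central charge $c$. Let $Y_i$ be the action of the $i$-th factor of $V^{\otimes\ell}$, with Virasoro operators $L_i(n)$.

(1) A grading is compatible with $Y_g$ if and only if, for each $i$, it is compatible with $Y_i$ after all degrees are multiplied by $k_i$.

(2) We have $L^g(0)-kc/24=\sum_ik_i^{-1}(L_i(0)-c/24)$. Hence for a tensor product $M=\bigotimes M_i$ of ordinary twisted modules, $\dim_qM=\prod_i\dim_{q^{1/k_i}}M_i$, where $\dim_q$ is the graded dimension normalized by the central charge.

(3) If $g$ has finite order and its cycles have equal length, the isomorphism restricts to weak admissible modules, with degrees rescaled, and to ordinary modules.
\end{cor}

\begin{proof}
By (\ref{Deltak}), $\Delta_{k_i}(x)x^{L(0)}=t_i^{L(0)}\Delta_{k_i}(1)$. So (\ref{formula}) reads
\[
Y_g\bigl((x^{L(0)}v)^{j_i},x\bigr)=Y_i\bigl(t_i^{L(0)}\Delta_{k_i}(1)v,t_i\bigr).
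\]
As $\Delta_{k_i}(1)$ is invertible, this proves (1) for the fields of the $v^{j_i}$. Compatibility passes to their conjugates under $\mu$, and to products by (\ref{product}). Next,
\[
Y_g(\omega^{j_i},x)=k_i^{-2}x^{2/k_i-2}Y_i(\omega,t_i)+\frac{(k_i^2-1)c}{24k_i^2}x^{-2}.
\]
Summing the $k_i$ conjugates and taking the coefficient of $x^{-2}$ gives (2). Part (3) follows from (1) and (2).
\end{proof}

\begin{rem}{\em
Equal lengths are needed in (3). Let $V$ be the rank one Heisenberg vertex operator algebra, and let $k_1=1$, $k_2=2$. Take the Fock module for $V^{\otimes2}$ induced from $\C^2$, with the zero modes acting as $1+J$ and $1-2J$, where $J^2=0\neq J$. The nilpotent parts of $L_1(0)$ and $L_2(0)$ are $J$ and $-2J$. So $L^g(0)$ is semisimple, while $L_1(0)+L_2(0)$ is not.}
\end{rem}

\begin{thm}\label{wild-thm}
Let $\F$ have any characteristic. Let $V$ be quasi-conformal with weights in $\frac12\Z$, or in $\Z$ if $p=2$, and let $\vartheta$ act on $V_n$ by $(-1)^{2n}$. Let $\Omega/K$ be any finite Galois extension, with group $\Gamma$ acting on $\vtk$ through a homomorphism $\Gamma\to S_k$. Let $d_i$ be the order of vanishing of $dx/dt_i$, that is, the different exponent of $L_i/K$. Then the category of $(\Omega,\Gamma)$-twisted $\vtk$-modules is isomorphic to the category of weak $(\vartheta^{d_1}\otimes\cdots\otimes\vartheta^{d_\ell})$-twisted $V^{\otimes\ell}$-modules.
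\end{thm}

\begin{proof}
Each $\Gamma_i$ acts trivially on $V$. If $p=2$, it also acts trivially on $\widetilde V$. If $p\neq2$, the units of $\F[[t_i]]$ are squares, so $L_i(\sqrt{dx/dt_i})$ is $L_i$ for $d_i$ even and $\F((t_i^{1/2}))$ for $d_i$ odd. In the first case $\Gamma_i$ acts trivially on $\widetilde V$. In the second it acts through $t_i^{1/2}\mapsto-t_i^{1/2}$, which acts as $\vartheta$. So the $i$-th structure in Theorem \ref{general-thm}(2) is a $\vartheta^{d_i}$-twisted $V$-module structure. Conclude as in Theorem \ref{complex-thm}.
\end{proof}

\begin{rem}{\em
For tame ramification $d_i=[L_i:K]-1$, which is the distinction between odd and even cycles found in \cite{Bar} and \cite{BV}. For a $p$-cycle and the Artin--Schreier extension $y^p-y=x^{-m}$, with $m>0$ prime to $p$, we have $d=(p-1)(m+1)$, and the twisted $V^{\otimes p}$-modules are the $V$-modules for every $m$. On the other hand, for $p=3$ and $x=t^3+t^4$ we have $k=d=3$. So here $\vartheta$-twisted modules occur although $k$ is odd.}
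\end{rem}

\section{Conformal blocks on branched covers}\label{blocks}

Let $X$ be a smooth projective curve over $\F$, and let $S$ be a finite set of points meeting every component. Put $X^\circ=X\setminus S$ and $A=\cO(X^\circ)$. Let $K_q$ be the completed local field at $q$, so that $A\subset K_S=\prod_{q\in S}K_q$. A \emph{coordinate} on a dense affine open set $W\subset X^\circ$ is a function with nowhere vanishing differential. It defines compatible Taylor maps on $\cO(W)$ and on the $K_q$.

A \emph{vertex superalgebra on $X^\circ$} is a quasi-coherent sheaf $\sV$ with a section $\one$ and, for each $W$ with coordinate $x$, a vertex $\cO(W)$-superalgebra structure $Y^x$ on $\sV(W)$. These structures must be compatible with restriction and satisfy
\begin{equation}\label{glue}
Y^x(a,z)b=Y^y\bigl(a,y(x+z)-y\bigr)b
\end{equation}
for any two coordinates. Put $\cV_q=K_q\otimes_A\sV(X^\circ)$. By (\ref{glue}) and a substitution in (\ref{A}), the notion of $\cV_q$-module does not depend on the coordinate. A \emph{module at $S$} is a module $(M,(Y_q)_{q\in S})$ for $\prod_{q\in S}\cV_q$. It need not be a tensor product.

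For a linear functional $\varphi$ on $M$, $a\in\sV(X^\circ)$ and $w\in M$, put
\[
\langle a\rangle_w=\bigl(\varphi(Y_q(a)w)\bigr)_{q\in S}\in K_S.
\]
We call $\varphi$ a \emph{conformal block} if $\langle a\rangle_w\in A$ for all $a$ and $w$. By the strong residue theorem, this is the usual condition that $\varphi$ be invariant under the sections of $\sV\otimes\Omega^1$ on $X^\circ$; see \cite[Chapters 9 and 10]{FBZ}.

It suffices to test this condition on generators. For affine vertex algebras this is proved in \cite[Chapter 9]{FBZ}; we need the following general form.

\begin{lem}\label{test}
Let $X$ be connected. Suppose that a set of homogeneous sections over $X^\circ$ generates $\sV(W)$ as a vertex $\cO(W)$-superalgebra, for every $W$ with a coordinate. If $\langle a\rangle_w\in A$ for all $a$ in this set and all $w$, then $\varphi$ is a conformal block.
\end{lem}

\begin{proof}
Let $\cB$ be the span of the homogeneous $a\in\sV(X^\circ)$ such that $\langle a\rangle_w\in A$ for all $w$. It is an $A$-submodule containing $\one$ and the generators. Given a point of $X^\circ$, choose $x,f\in A$ such that $W=\{f\neq0\}$ contains the point and $x$ is a coordinate on $W$. It suffices to show that $\cB[f^{-1}]\subset\sV(W)$ is closed under the products $Y^x$. For then $\cB[f^{-1}]=\sV(W)$ for a covering family of such $W$, and so $\cB=\sV(X^\circ)$.

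Let $a,b\in\cB$ be homogeneous. For $N$ large, independent of $w$, and for $q,q'\in S$, put
\[
H_{qq'}=(x(t_1)-x(t_2))^N\varphi\bigl(Y_q(a,t_1)Y_{q'}(b,t_2)w\bigr)\in\F((t_1,t_2)).
\]
Fix $q'$ and $n$. The coefficient of $t_2^n$, as $q$ varies, is a finite sum of terms $x^r\langle a\rangle_{w'}$, so it lies in $A$. The poles in $t_1$ are bounded independently of $q'$ and $n$. Hence all these coefficients lie in one finite-dimensional subspace of $A$, with basis $f_1,\dots,f_m$ say. Thus $H=\sum_rf_r(t_1)H_r(t_2)$ with $H_r\in K_S$.

By locality we may exchange the two fields, so the coefficients of the powers of $t_1$ also lie in $A$. The $f_r$ are linearly independent, so each $H_r$ is a finite linear combination of these coefficients. Therefore $H_r\in A$.

Now (\ref{A}), applied to the series $H_{qq}$, gives
\[
z^N\langle Y^x(a,z)b\rangle_w=\sum_rf_r(x+z)H_r .
\]
Since $A$ is a finitely generated algebra, for each $j$ there is $\nu$ such that the coefficient of $z^j$ in $u(x+z)$ lies in $f^{-\nu}A$ for all $u\in A$. This $\nu$ does not depend on $w$. Hence each $a_nb$ lies in $\cB[f^{-1}]$, and (\ref{sesqui}) extends this to all $a,b\in\cB[f^{-1}]$.
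\end{proof}

Let $X$ be connected, and let $\pi:\tilde X\to X$ be a finite morphism of smooth projective curves which is \'etale over $X^\circ$. The curve $\tilde X$ may be disconnected, and the ramification over $S$ may be wild. Put $\tilde S=\pi^{-1}(S)$, and let $\sV$ be a vertex superalgebra on $\tilde X^\circ=\tilde X\setminus\tilde S$.

Choose a connected \'etale Galois cover $X'\to X^\circ$ splitting $\pi$. Define $\Nm\sV$ by descent from $\bigotimes_ee^*\sV$, where $e$ runs over the $X^\circ$-morphisms $X'\to\tilde X^\circ$ and coordinates are pulled back from $X^\circ$. It inherits (\ref{glue}). As in Lemma \ref{generate}, it is generated by the sections $\tr a=\sum_ea^e$ with $a\in\sV(\tilde X^\circ)$. By construction, its base change to $K_q$ is $\Nm(\prod_{\pi(\tilde q)=q}\cV_{\tilde q})$.

\begin{thm}\label{blocks-thm}
The category of $\sV$-modules at $\tilde S$ is isomorphic to the category of $\Nm\sV$-modules at $S$. A linear functional on a module is a conformal block for $\sV$ on $\tilde X$ if and only if it is a conformal block for $\Nm\sV$ on $X$.
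\end{thm}

\begin{proof}
The first statement is Theorem \ref{norm-thm} at each $q\in S$, with a uniformizer as coordinate. The last sentence of that theorem handles the commutation between different points.

Let $\tilde A=\cO(\tilde X^\circ)$, so that $K_{\tilde S}=K_S\otimes_A\tilde A$. By (\ref{trace}),
\[
\langle\tr a\rangle_w=\Tr\langle a\rangle_w .
\]
If $\varphi$ is a block for $\sV$, the right side lies in $A$, and $\varphi$ is a block for $\Nm\sV$ by Lemma \ref{test}.

Conversely, since $\tilde A$ is finite \'etale over $A$, there are $f_r,f_r^*\in\tilde A$ such that $\xi=\sum_rf_r^*\Tr(f_r\xi)$ for all $\xi\in K_{\tilde S}$. If $\varphi$ is a block for $\Nm\sV$, then $\langle a\rangle_w=\sum_rf_r^*\langle\tr(f_ra)\rangle_w\in\tilde A$.
\end{proof}

For quasi-conformal $V$ with integral weights, the sheaf of \cite{FBZ} is obtained by gluing copies of $\cO\otimes V$ with the operators $\Delta$, and (\ref{glue}) is then (\ref{intertwine}). For half-integral weights and $p\neq2$ one glues \'etale locally, using a square root of $\Omega^1_{X^\circ}$ and its pullback. Take $\sV$ to be this sheaf on $\tilde X^\circ$, and let $k=\deg\pi$. Then $\Nm\sV$ is the sheaf of $\vtk$ twisted by the $S_k$-torsor of $\pi$, since both descend from $\bigotimes_ee^*\sV$. Its conformal blocks are the permutation-twisted blocks of \cite{FS}. For a vertex operator algebra, $X=\mathbb P^1$, and tensor product modules, Theorem \ref{blocks-thm} is the algebraic form of the first main theorem of \cite{Gui}.

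\begin{cor}
Let $V$ be a simple, self-dual, rational, $C_2$-cofinite vertex operator algebra of CFT type over $\C$, with modular matrix $\mathsf S$. Choose an irreducible $V$-module $W_{\tilde q}$ for each $\tilde q\in\tilde S$. The space of conformal blocks on $X$ of the corresponding twisted $\vtk$-modules has dimension
\[
\prod_C\ \sum_W\mathsf S_{V,W}^{\,2-2g(C)}\prod_{\tilde q\in C\cap\tilde S}\frac{\mathsf S_{W_{\tilde q},W}}{\mathsf S_{V,W}},
\]
where $C$ runs over the components of $\tilde X$, $g(C)$ is the genus, and $W$ runs over the irreducible $V$-modules.
\end{cor}

\begin{proof}
By the factorization theorem \cite{DGT} and the Verlinde formula \cite{H2}, the factor indexed by $C$ is the dimension of the space of conformal blocks of the $W_{\tilde q}$ on $C$. The blocks on $\tilde X$ form the tensor product of these spaces. Apply Theorem \ref{blocks-thm}.
\end{proof}

\section{A counterexample to Theorem \ref{complex-thm} without a quasi-conformal structure}\label{counter}

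Theorem \ref{general-thm}(1) holds for all $V$, so one may ask whether Theorem \ref{complex-thm} needs more than a grading. It does. We use commutative vertex algebras, whose finite-dimensional modules have been studied by Tanabe \cite{Ta}.

Fix $k\ge2$. Let $V=\C[y,y^{-1},a]$ and $Y(u,z)v=(e^{z\partial}u)v$, where
\[
\partial y=1,\qquad\partial a=\frac{a}{ky}.
\]
This vertex algebra is $\Z$-graded by $\wt y=-1$ and $\wt a=0$, so $\vartheta=1$.

\begin{prop}
For this $V$, the $\C$-linear category of weak $(1\;2\;\cdots\;k)$-twisted $\vtk$-modules is not equivalent to the category of weak $V$-modules.
\end{prop}

\begin{proof}
By Theorem \ref{general-thm}(1), these are the categories of $L\otimes V$-modules for the coordinate $x$, with $L=\C((x^{1/k}))$ and $L=\C((x))$ respectively. In both, all fields commute, by Lemma \ref{U} and Theorem \ref{norm-thm}. So (\ref{A}) says that $Y_M$ is multiplicative and takes $\partial$ to $d/dx$.

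A simple module is a simple module for a commutative $\C$-algebra of countable dimension, and is therefore one-dimensional. It is thus given by a solution $(y,a)\in L^\times\times L$ of $y'=1$, $a'=a/(ky)$, where the prime now denotes $d/dx$. Its self-extensions correspond to the solutions $(\dot y,\dot a)\in L^2$ of the linearized system
\[
\dot y'=0,\qquad\dot a'=\frac{\dot a}{ky}-\frac{a\dot y}{ky^2}.
\]

If $L=\C((x^{1/k}))$, then $y\in x+\C$ always has a $k$-th root $r\in L$. The solutions $(1,a')$ and $(0,r)$ are independent, so every simple module has two independent self-extensions. If $L=\C((x))$ and $(y,a)=(x,0)$, then $\dot y$ is constant and $\dot a'=\dot a/(kx)$ forces $\dot a=0$. The space of self-extensions of this simple module is one-dimensional.
\end{proof}

\end{document}
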